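\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\V}{\mathcal V^\infty}
\newcommand{\W}{\mathcal W}
\newcommand{\UU}{\mathcal U}
\newcommand{\KK}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\sss}{\mathfrak s}
\newcommand{\cur}[1]{[\![#1]\!]}
\newcommand{\into}{\mathbin{\lrcorner}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\id}{id}

\title{Which smooth valuations are kinematic?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu showed that one obtains a smooth valuation by averaging the Euler
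characteristic of the intersection with a smooth polyhedron $X$, moved by a
sufficiently rich family of diffeomorphisms, and that the Alesker product with
such a valuation is computed by intersecting. He asked whether every smooth
valuation arises in this way. We determine exactly which ones do, for every
connected oriented manifold $M$ and every $X$. If $M$ is compact or Riemannian
homogeneous then all of them do, with $X$ a ball. In general there is an
obstruction at the ends of $M$. It disappears when the properness hypothesis is
weakened, and the intersection formula then computes every Alesker product. For
compact $M$ and connected $X$ we also decide when the family of diffeomorphisms
can be chosen independently of the valuation.
\end{abstract}

\maketitle

\section{Introduction}

Alesker's \emph{smooth valuations} on a manifold $M$ are finitely additive
functions of compact smooth polyhedra, that is, of compact submanifolds with
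corners. They form a commutative algebra $\V(M)$ whose unit is the Euler
characteristic $\chi$ \cite{aleII,alefu}. The product is modeled on
intersection: multiplying $\mu$ by $\chi(\,\cdot\cap X)$ should give
$\mu(\,\cdot\cap X)$. Since $\chi(\,\cdot\cap X)$ is not smooth, it must be
averaged before this rule says anything about $\V(M)$. Bernig, Fu and Solanes
\cite{bfs} averaged over the isometries of an isotropic space, and Fu \cite{fu}
found the following general framework.

Throughout, $M$ is a connected oriented manifold of dimension $n\ge1$. An
\emph{admissible measured family} $(P,\varphi,dp)$ consists of an oriented
manifold $P$, a smooth form $dp$ of top degree on $P$, and a smooth family
$\{\varphi_p\}_{p\in P}$ of orientation-preserving diffeomorphisms of $M$, with
lifts $\tilde\varphi_p$ to the cosphere bundle $S^*M$, such that
\begin{itemize}
\item[(S)] $p\mapsto\tilde\varphi_p(\xi)$ is a submersion for each
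$\xi\in S^*M$;
\item[(P)] $(p,x)\mapsto(\varphi_p(x),x)$ is proper on $\supp dp\times M$.
\end{itemize}

\begin{theorem}[\cite{fu}, Theorem 1.2]\label{thm:fu}
If $(P,\varphi,dp)$ is admissible and $X\subset M$ is a compact smooth
polyhedron, then
\begin{equation}\label{eq:kin}
\nu(A):=\int_P\chi(A\cap\varphi_p(X))\,dp
\end{equation}
is a smooth valuation, and for all $\mu\in\V(M)$
\begin{equation}\label{eq:prod}
(\mu\cdot\nu)(A)=\int_P\mu(A\cap\varphi_p(X))\,dp.
\end{equation}
\end{theorem}

Such a $\nu$ is called a \emph{principal kinematic valuation}. We call $X$ its
\emph{model}, and write $\KK(X)$ for the set of all principal kinematic
valuations with model $X$. The reach of Theorem \ref{thm:fu} depends on the size
of these sets. Fu asked whether every smooth valuation is principal kinematic,
or at least a limit of such valuations.

The closest earlier result is due to Faifman and Hofst\"atter \cite{fh}. For
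compact $M$ they construct an embedding in a euclidean space such that each
smooth valuation on $M$ is a multiple of $\chi$ plus a sum of integrals of Euler
characteristics of intersections with balls, affine subspaces and affine
half-subspaces. They deduce a formula for the product. This answers Fu's
question in a broad sense. It does not give a representation \eqref{eq:kin},
since the sections of $M$ that occur have various dimensions and topological
types, and degenerate as the parameters vary. For translation-invariant
valuations an analogous exact representation is known: each smooth one is a
finite linear combination of mixed volumes (Knoerr, and independently van
Handel; see \cite{knoerr}).

\subsection*{Results of this paper}
We turn Theorem \ref{thm:fu} into a characterization. Call an end of $M$
\textbf{absorbing} if every compact subset of $M$ can be carried into every
neighborhood of the end by an orientation-preserving diffeomorphism of $M$. A
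compact manifold has no ends, and every end of a homogeneous Riemannian manifold
is absorbing. The end of a punctured $2$-torus is not absorbing, because two
loops with nonzero intersection number cannot be moved into an annulus. The
answer to Fu's question is as follows.

\begin{theorem}\label{thm:all}
Let $X\subset M$ be a smoothly embedded closed $n$-ball.
\begin{enumerate}
\item If every end of $M$ is absorbing then $\KK(X)=\V(M)$. Otherwise $\chi$ is
not a principal kinematic valuation for any model, although $\KK(X)$ contains
all compactly supported smooth valuations and is therefore dense.
\item Theorem \ref{thm:fu} remains true, for every model, if {\rm(P)} is
weakened to
\begin{itemize}
\item[{\rm(P$'$)}] $(p,x)\mapsto\varphi_p(x)$ is proper on $\supp dp\times X$.
\end{itemize}
With this change every smooth valuation on every $M$ has the form
\eqref{eq:kin} with the ball as model. Thus \eqref{eq:prod} computes the product
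of any two smooth valuations.
\end{enumerate}
\end{theorem}

Our main theorem treats an arbitrary model. Let
$\V(M)=\W_0\supset\dots\supset\W_n$ be Alesker's filtration, $\sigma$ the
Euler--Verdier involution, and $X_d$ the $d$-dimensional stratum of $X$. Put
\[
\UU_d:=\{\nu\in\W_{n-d}:\sigma\nu=(-1)^{n-d}\nu\},\qquad
\UU(X):=\sum_{X_d\neq\emptyset}\UU_d .
\]
We always assume that $\emptyset\ne X\neq M$; the excluded models produce only
multiples of $\chi$.

\begin{theorem}\label{thm:main}
Let $X\subset M$ be a compact smooth polyhedron. A smooth valuation $\nu$
belongs to $\KK(X)$ if and only if
\begin{enumerate}
\item\label{c1} $\nu\in\UU(X)$;
\item\label{c2} every end at which $\supp\nu$ accumulates is absorbing; and
\item\label{c3} $\int_M\nu=0$, in case $\chi(X)=0$ and $M$ has no absorbing end.
\end{enumerate}
The dimension of $P$ may be taken to depend only on $n$.
\end{theorem}

For example, on a compact manifold $\KK(X)=\V(M)$ precisely when $X$ has an
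interior point and $\chi(X)\neq0$.

Since \eqref{eq:kin} is linear in $dp$, one may hope to fix $(P,\varphi)$ once
and for all. Call $(P,\varphi)$ \textbf{universal} for $X$ if every element of
$\KK(X)$ is obtained from it by an admissible choice of $dp$.

\begin{theorem}\label{thm:univ}
Let $M$ be compact and $X$ connected of dimension $k$. There is a universal
family for $X$ if and only if $X$ is a point or an arc, or has corners (i.e.\
$X_{k-2}\ne\emptyset$).
\end{theorem}

Thus for $n\geq2$ both the ball and the simplex generate all smooth valuations,
but of the two only the simplex does so with a fixed family.

\subsection*{Concluding introductory remarks}
By Theorem \ref{thm:univ}, a proof of Theorem \ref{thm:main} must vary
$\varphi$, on which \eqref{eq:kin} depends nonlinearly. We solve the linearized
problem in Section \ref{sec:var}. There we follow Alesker's method, also used in
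\cite{fh}, of descending the filtration and treating each graded piece by
translation-invariant theory. In Section \ref{sec:avg} we show how to trade
first variations for averages over one extra parameter, using kernels with
vanishing moments like those of Nash \cite{nash}; the conclusion is in the
spirit of the Dixmier--Malliavin theorem \cite{dm}. Section \ref{sec:main}
combines the two steps into a local result, and Section \ref{sec:kin} proves the
theorems. As in \cite{fu}, the form $dp$ is signed. We do not determine which
valuations arise from positive $dp$, nor the least possible dimension of $P$.

\section{Smooth valuations}

\subsection{Notation}
We follow \cite{fu}. Thus $\pi:S^*M\to M$ is the projection, $s$ the fiberwise
antipodal map, $\alpha$ a contact form, and $N(A)$ the conormal cycle of $A$. A
smooth valuation is a functional
\[
\mu=\cur{\beta,\gamma}:A\mapsto\int_{N(A)}\beta+\int_A\gamma,\qquad
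\beta\in\Omega^{n-1}(S^*M),\ \gamma\in\Omega^n(M),
\]
and $\V(M)$ is a Fr\'echet space in the quotient topology. The first variation
of $\mu(A)$ along a vector field $v$ is $\int_{N(A)}v\into\Delta_\mu$, where
$\Delta_\mu=D\beta+\pi^*\gamma$ is a multiple of $\alpha$ and $D$ is the Rumin
differential \cite[Proposition 4.1]{fu}.

In a chart we write $S^*\Rn=\Rn\times S^{n-1}\ni(x,u)$ and $\alpha=u\cdot dx$,
with Reeb field $T=(u,0)$. The \emph{horizontal degree} of a form or multivector
is its degree in the first factor. We write $\Val_i^\infty$ for the Fr\'echet
space of smooth translation-invariant $i$-homogeneous valuations on $\Rn$.

\subsection{The structure of $\V(M)$}
We use the following known facts.

\smallskip
\noindent(V1) \emph{Filtration} \cite{aleI,aleII,aleIV}. For $0\le i\le n$ the
space $\W_i$ consists of the $\cur{\beta,\gamma}$ with $\beta$ in the ideal
generated by $\pi^*\Omega^i(M)$, and $\W_{n+1}=0$. It is closed, and
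$\W_i\cdot\W_j\subset\W_{i+j}$. In a chart, $\nu\in\W_i$ has a \emph{symbol},
the smooth map $\Rn\to\Val_i^\infty$ whose value at $x$ is
$A\mapsto\lim_{t\downarrow0}t^{-i}\nu(x+tA)$. The symbol vanishes iff
$\nu\in\W_{i+1}$, and the symbol of a product is the product of the symbols. For
$i<n$, the map $\beta\mapsto\cur{\beta,0}$ takes the translation-invariant forms
of horizontal degree $i$ continuously onto $\Val_i^\infty$. For any $\beta$ of
horizontal degree $i$, the symbol of $\cur{\beta,0}$ at $x$ is obtained by
freezing the coefficients of $\beta$ at $x$.

\smallskip
\noindent(V2) \emph{The Euler--Verdier involution} \cite{aleII,aleIV}. The
formula $\sigma\cur{\beta,\gamma}=(-1)^n\cur{s^*\beta,\gamma}$ defines a
continuous algebra automorphism that preserves supports and the filtration. It
acts on $\Val_i^\infty$, and on symbols, by $(\sigma\phi)(A)=(-1)^i\phi(-A)$.
Note that $\Delta_{\sigma\mu}=(-1)^ns^*\Delta_\mu$.

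\smallskip
\noindent(V3) \emph{Duality} \cite{ale04,aleIV,ab}. If $\nu$ has compact support
then $\int_M\nu$ is its value on any compact domain containing the support in
its interior, and $\langle\nu,\mu\rangle:=\int_M\mu\cdot\nu$. We have
$\langle\sigma\nu,\mu\rangle=(-1)^n\langle\nu,\sigma\mu\rangle$. The product
$\Val_i^\infty\times\Val_{n-i}^\infty\to\Val_n^\infty$ is nondegenerate, and
$\nu\in\W_i$ iff $\langle\nu,\W_{n-i+1}\rangle=0$. In particular
$\langle\nu,\cdot\rangle$ determines $\nu$. For compactly supported forms,
\begin{equation}\label{eq:pairing}
\langle\cur{\beta,\gamma},\mu\rangle
=\pm\int_{S^*M}\beta\wedge s^*\Delta_\mu+\int_M\mu(\{x\})\,\gamma,
\end{equation}
with a sign depending only on $n$.

\smallskip
\noindent(V4) \emph{Irreducibility}. Let $G$ be the space of smooth sections of
a $GL(n,\R)$-equivariant vector bundle of finite rank over a Grassmannian. Then
a nonzero continuous equivariant linear map from $G$ to the even, or the odd,
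part of $\Val_i^\infty$ is onto. Indeed its image is dense by Alesker's
irreducibility theorem \cite{ale01} and closed by the Casselman--Wallach theorem
\cite{cass}.

\smallskip
Clearly $\UU_{d-2}\subset\UU_d$. Hence $\UU(X)$ is a sum of at most two spaces
$\UU_d$, lying in different eigenspaces of $\sigma$, and so is closed. If $X$ has
an interior point then $X_n$ and $X_{n-1}$ are nonempty, and $\UU(X)=\V(M)$
because $\sigma$ acts trivially on $\W_0/\W_1$.

\subsection{Boundaries}
If $Y$ is a submanifold of dimension $d<n$ then $s_*N(Y)=(-1)^{n-d}N(Y)$, the
sign being the degree of the antipodal map of the normal sphere. For a connected
compact smooth polyhedron $X$ of dimension $k$ and $\mu=\cur{\beta,\gamma}$ put
\begin{equation}\label{eq:bdry}
\mu(\partial X):=\mu(X)-(-1)^k(\sigma\mu)(X)=\int_Z\beta,
\end{equation}
where $Z:=N(X)-(-1)^{n-k}s_*N(X)$. The current $Z$ vanishes over $X_k$. Over
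$X_{k-1}$ its two terms are the two halves of $N(X_{k-1})$, so it equals
$N(X_{k-1})$ there. Thus \eqref{eq:bdry} has its usual meaning if $X$ has no
corners. Put $\Pi_k^\pm:=1\pm(-1)^{n-k}\sigma$.

\begin{lemma}\label{lem:nec}
Let $\nu$ be given by \eqref{eq:kin}. Then $\nu\in\UU(X)$. If $dp$ has compact
support then
\begin{equation}\label{eq:dual}
\langle\nu,\mu\rangle=\int_P\mu(\varphi_pX)\,dp,\qquad
\int_M\nu=\chi(X)\int_Pdp.
\end{equation}
If moreover $X$ is connected of dimension $k$, then $\Pi^+_k\nu\in\UU_k$ and
\begin{equation}\label{eq:dualb}
\langle\Pi_k^-\nu,\mu\rangle=\int_P\mu(\partial\varphi_pX)\,dp .
\end{equation}
\end{lemma}

\begin{proof}
By (P), a partition of unity on $P$ splits $\nu$ into a locally finite sum. So
we may assume that $dp$ has compact support, and also that $X$ is connected.
Taking for $A$ a large domain in \eqref{eq:prod} gives \eqref{eq:dual}, and
\eqref{eq:dualb} follows by (V3). By (V1), $\mu(\varphi_pX)=0$ for
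$\mu\in\W_{k+1}$ and $\mu(\partial\varphi_pX)=0$ for $\mu\in\W_k$. Hence
$\Pi^+_k\nu\in\UU_k$. Likewise $\Pi^-_k\nu\in\UU_{k-1}$ if
$X_{k-1}\neq\emptyset$, while $\Pi^-_k\nu=0$ otherwise.
\end{proof}

\subsection{Localization}\label{sec:loc}
A \textbf{cube} is the subset $K=[0,1]^n$ of an oriented chart $\Rn\subset M$.
If $\UU$ is a sum of some of the spaces $\UU_d$, let $\UU[K]$ be the closed
subspace of its elements that are supported in $K$ and have integral zero.

Cutting off forms that represent $\chi$, and applying $\frac12(1+\sigma)$, we
obtain $\sigma$-invariant partitions $\chi=\sum\chi_a$ subordinate to any
locally finite cover. Since $\chi_a\cdot\UU\subset\UU$, each $\nu\in\UU$ is a
locally finite sum of elements of $\UU$ supported in cubes. If all the $d$
involved are odd then the summands have integral zero, by (V3). Otherwise $\UU$
contains the space $\UU_0=\W_n$ of smooth measures, and the integral can be
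transferred between two summands by means of a measure supported in the overlap
of their cubes. This proves:

\begin{lemma}\label{lem:split}
Suppose that the interiors of the cubes $K_1,\dots,K_m$ have connected union.
Then every $\nu\in\UU$ supported in this union with $\int_M\nu=0$ lies in
$\sum_a\UU[K_a]$. \qed
\end{lemma}

We record two standard facts about a cube $K$. First, a continuous linear
surjection $G\to G'$ of Fr\'echet spaces induces a surjection
$C_K^\infty(\Rn,G)\to C^\infty_K(\Rn,G')$ between the spaces of smooth maps
supported in $K$. This holds because these spaces are completed tensor products
with the nuclear space $C_K^\infty(\Rn)$ \cite[Chapters 43, 44, 50]{treves}.
Second, a function $f\in C^\infty_K(\Rn)$ of integral zero is the divergence of
a vector field $v$ supported in $K$. To see this take $\rho\in C_c^\infty(0,1)$
of integral $1$, put $f_i=\rho(x_1)\cdots\rho(x_i)\int f\,dx_1\cdots dx_i$, and
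let $v_i=\int_{-\infty}^{x_i}(f_{i-1}-f_i)\,dx_i$.

\section{The first variation}\label{sec:var}

\subsection{Jets of submanifolds}
For $0\le d<n$ let $J_d$ be the manifold of $2$-jets of $d$-dimensional
submanifolds of $\Rn$. The jet $j_xY=(x,E,S)$ consists of a point, a tangent
plane, and a second fundamental form $S\in\Sym^2E^*\otimes(\Rn/E)$. Let $J_n$ be
the manifold of $2$-jets $(x,u,S)$ of cooriented hypersurfaces, with unit normal
$u$ and $E=u^\perp$. We give $J_d$ its euclidean measure $dz$, and for a cube
$K$ we let $J_d(K)$ be the compact set where $x\in K$ and $|S|\le1$.

Given a unit vector $u\perp E$, choose a positive orthonormal basis
$u,e_1,\dots,e_{n-1}$ in which the first $\dim E$ of the $e_a$ span $E$. Writing
$S_u$ for the shape operator, the oriented tangent space of $N(Y)$ at $(x,u)$ is
given by
\[
\vec n(u,E,S):=\bigwedge_{a\le\dim E}(e_a,-S_ue_a)\wedge
\bigwedge_{a>\dim E}(0,e_a).
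\]
For a smooth valuation $\mu$, a jet in $J_d$ with $d<n$, and $v\in\Rn$, put
\begin{equation}\label{eq:E}
\E_\mu(x,E,S)(v):=\int_{S^{n-1}\cap E^\perp}(u\cdot v)\,
\Delta_\mu\big(T\wedge\vec n(u,E,S)\big)\,du .
\end{equation}
On $J_n$ define $\E_\mu$ by the same integrand, without the integration. Then
$\E_\mu$ is a polynomial in $S$ of degree at most $\dim E$, with values in
$(\Rn/E)^*$. For $d<n$ and a compactly supported vector field $v$ along $Y$,
\begin{equation}\label{eq:EL}
\int_{N(Y)}v\into\Delta_\mu=\int_Y\E_\mu(j_xY)(v(x))\,d\mathrm{vol}(x).
\end{equation}
It follows that $\E_{\sigma\mu}=(-1)^d\E_\mu$, and that $\E_\mu$ is natural under
$GL(n,\R)$ if its values are regarded as densities on $E$.

By a \textbf{face} of $X$ we mean a nonempty stratum $Y$ of a component $X'$ of
$X$, $\dim X'=k$, of one of the following types:
\begin{itemize}
\item[(a)] $k<n$ and $Y=X'_k$, with jets in $J_k$;
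\item[(b)] $k<n$ and $Y=X'_{k-1}$, with jets in $J_{k-1}$;
\item[(c)] $k=n$ and $Y=X'_{n-1}$, cooriented outward, with jets in $J_n$.
\end{itemize}
From the variation formula and \eqref{eq:bdry} we obtain:

\begin{lemma}\label{lem:face}
Let $v$ be a vector field, compactly supported in the chart, that vanishes on
the strata of $X'$ of dimension less than $\dim Y$. Then
$\int_Y\E_\mu(j_xY)(v)\,d\mathrm{vol}$ is the first variation along $v$ of
$\mu(X')$ in cases {\rm(a)} and {\rm(c)}, and of $\mu(\partial X')$ in case
{\rm(b)}. \qed
\end{lemma}

\subsection{Superpositions of first variations}

\begin{proposition}\label{prop:linear}
Let $K$ be a cube. Suppose that $d<n$ and $\nu\in\UU_d[K]$, or that $d=n$ and
$\nu\in\V(M)[K]$. Then there is a smooth map $g:J_d\to\Rn$, supported in
$J_d(K)$, such that
\begin{equation}\label{eq:linear}
\langle\nu,\mu\rangle=\int_{J_d}\E_\mu(z)(g(z))\,dz\qquad
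\text{for all }\mu\in\V(M).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: moments in $S$.}
Let $\Gr$ be the Grassmannian of $d$-planes, or of cooriented hyperplanes if
$d=n$. Let $\E^r_\mu$ be the part of $\E_\mu$ that is homogeneous of degree $r$
in $S$, where $0\le r\le\dim E$. The homogeneous polynomials of degree $r$ in
$S$ with values in $(\Rn/E)^*$ form a vector bundle over $\Gr$. Let $G_r$ be the
space of smooth sections of its dual. For $a\in C^\infty_c(\Rn,G_r)$ consider
the functional
\[
\Lambda a:\mu\mapsto\int_{\Rn}\int_{\Gr}
\langle a(x,E),\E^r_\mu(x,E,\cdot)\rangle\,dE\,dx .
\]
Fix a bump function $\rho(|S|^2)\ge0$ supported in $|S|\le1$. Every linear
functional on polynomials of degree at most $\dim E$ is integration against
$\rho$ times a unique polynomial of that kind, which depends smoothly on the
data. So if $a$ is supported in $K$ then $\Lambda a$ has the form of the right
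side of \eqref{eq:linear}. It suffices to write $\langle\nu,\cdot\rangle$ as a
sum of such functionals.

Insert \eqref{eq:E} and, for fixed $u$, integrate first over the planes
$E\subset u^\perp$. This gives
\[
\Lambda a(\mu)=\int_{\Rn\times S^{n-1}}\Delta_\mu(T\wedge\zeta)\,dx\,du,
\]
where $\zeta$ is a smooth field of $(n-1)$-vectors of horizontal degree
$\dim E-r$. By \eqref{eq:pairing} we may identify $\Lambda a$ with the smooth
valuation
\begin{equation}\label{eq:beta}
\cur{\beta_a,0},\qquad
\beta_a:=\pm s^*\big((T\wedge\zeta)\into(dx\wedge du)\big),
\end{equation}
where $dx\wedge du$ is the volume form. This valuation has integral zero. The
form $\beta_a$ has horizontal degree $i:=n-1-\dim E+r$, and its value over $x$
is a fixed continuous linear function of $a(x)$. Hence $\Lambda a\in\W_i$, with
symbol $x\mapsto R_r(a(x))$ for a continuous linear map
$R_r:G_r\to\Val_i^\infty$.

\emph{Step 2: the case $d=n$.}
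By (V1) and the lifting property in Section \ref{sec:loc}, we may remove the
symbols of $\nu$ of degrees $0,\dots,n-1$ in turn, by subtracting valuations
$\cur{\beta,0}$ with $\beta$ supported over $K$. What remains is a measure
supported in $K$ with integral zero. It equals
$\cur{0,d\kappa}=\cur{\pi^*\kappa,0}$ for some $\kappa$ supported in $K$. Thus
$\nu=\cur{\beta,0}$ with $\beta$ supported over $K$.

The restriction of $(T\wedge\vec n(u,u^\perp,S))\into(dx\wedge du)$ to the
contact plane is a nonzero decomposable form whose kernel is the Lagrangian
plane of $\vec n$. As $S$ varies these planes are dense among all Lagrangian
planes. The span of the forms is therefore a nonzero submodule of the primitive
$(n-1)$-forms under the symplectic group, and by irreducibility it contains all
of them (cf.\ \cite{bb}). By the Lefschetz decomposition, the bundle map
$a\mapsto\beta_a$, summed over $r$, is thus onto modulo the ideal
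$(\alpha,d\alpha)$. Forms in this ideal define the zero valuation, so we may
conclude by applying a smooth right inverse to $\beta$.

\emph{Step 3: symbols for $d<n$.}
Let $1\le r\le d$, so that $i$ runs from $n-d$ to $n-1$. Since
$\E_{\sigma\mu}=(-1)^d\E_\mu$ we have $\Lambda a\in\UU_d$. So $R_r$ takes values
in the $(-1)^{n-d}$-eigenspace of $\sigma$ on $\Val_i^\infty$, which is either
the even or the odd part. We claim that it maps onto this eigenspace.

Twisting the bundle that defines $G_r$ by the appropriate lines of densities, we
obtain an action of $GL(n,\R)$ for which $\Lambda$ is equivariant. Taking
symbols at the origin shows that $R_r$ is equivariant. By (V4) it is enough to
show that $R_r\neq0$.

Suppose $R_r=0$, and put $j:=n-i=d+1-r$, so that $1\le j\le d$. Then each
$\Lambda a$ lies in $\W_{i+1}$ and so annihilates each $\mu\in\Val_j^\infty$.
Thus $\E_\mu^r=0$. For such $\mu$ the form $\Delta_\mu$ has horizontal degree
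$j$, so $\E_\mu=\E^r_\mu=0$. By \eqref{eq:EL} the value of $\mu$ on a closed
$d$-manifold is unchanged by dilations, and hence is zero. Let
$C\subset\R^{d+1}\subset\Rn$ be a smooth convex body of dimension $d+1$ with no
center of symmetry. By \eqref{eq:bdry},
\[
0=\mu(\partial C)=\mu(C)+(-1)^{d+j}\mu(-C)\qquad
\text{for all }\mu\in\Val_j^\infty .
\]
Taking for $\mu$ the integrals of smooth functions against the $j$th area
measure $S_j$, we get $S_j(C)=\pm S_j(-C)$. The minus sign is impossible because
the measures are positive and nonzero. The plus sign is impossible because $S_j$
determines a convex body of dimension at least $j+1$ up to translation
(Aleksandrov--Fenchel--Jessen; see \cite[Section 8.1]{schneider}). This proves
the claim.

As in Step 2 we may now remove the symbols of $\nu$ of degrees $n-d,\dots,n-1$
in turn, by subtracting valuations $\Lambda a\in\UU_d[K]$. So we may assume that
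$\nu\in\W_n$.

\emph{Step 4: measures.}
Since $\sigma=(-1)^n$ on $\W_n$, we have $\nu=0$ if $d$ is odd. Let $d$ be even,
and write $\nu=\cur{0,-\operatorname{div}v\,dx}$ with $v$ supported in $K$. The
part of $\vec n$ of degree $d$ in $S$ is $\det S_u\bigwedge_a(0,e_a)$. Take
$r=d$, and let $a(x,E)$ be evaluation at $S=(\text{metric of }E)\otimes w$ and
at the vector $v(x)$, averaged over the unit vectors $w\perp E$. Then
$\det S_u=(u\cdot w)^d$ averages to a positive constant. So for some $c>0$
\[
\Lambda a(\mu)=c\int_{\Rn}\int_{N(\{x\})}v\into\Delta_\mu\,dx
=c\int_{\Rn}\partial_v\,\mu(\{x\})\,dx=c\,\langle\nu,\mu\rangle .\qedhere
\]
\end{proof}

\section{Replacing derivatives by averages}\label{sec:avg}

Let $\sss$ be the Fr\'echet space of rapidly decreasing real sequences
$(x_j)_{j\ge1}$.

\begin{proposition}\label{prop:avg}
Let $V$ be a Fr\'echet space and $c_j:[-1,1]\to V$ smooth curves. Assume:
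\begin{enumerate}
\item there is $b\geq0$ such that for each continuous seminorm there are
constants $a,C_0,C_1,\dots$ with $\|c_j^{(m)}(t)\|\le C_m\,j^{a+bm}$ for all
$j,m,t$;
\item the map $L:\sss\to V$, $Lx:=\sum x_jc_j'(0)$, is onto.
\end{enumerate}
Then every $v\in V$ can be written
\[
v=\sum_j\int w_j(u)\,c_j(\tau_ju)\,du,
\]
where $0<\tau_j\le\frac12$, $w_j\in C^\infty_c(-1,1)$, and the sequences
$(\tau_j)$ and $(\|w_j\|_{C^m})$, $m\ge 0$, all belong to $\sss$.
\end{proposition}

\begin{proof}
Choose a real Schwartz function $\rho$ with $\int\rho(y)y^l\,dy=\delta_{l1}$ for
all $l\ge0$, namely minus the derivative of one whose Fourier transform equals
$1$ near the origin. Choose $\kappa\in C^\infty_c(-1,1)$ equal to $1$ near $0$.
For $0<\tau\le1$ put $k_\tau(u):=\tau^{-3}\rho(u/\tau)\kappa(u)$ and
\begin{align*}
e_j(\tau)&:=c_j'(0)-\int k_\tau(u)\,c_j(\tau u)\,du\\
&\phantom{:}=c_j'(0)-\tau^{-2}\int\rho(y)\kappa(\tau y)\,c_j(\tau^2y)\,dy .
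\end{align*}
The moments of $\rho(y)\kappa(\tau y)$ differ from those of $\rho$ by
$O(\tau^\infty)$. So Taylor's formula gives, for each $m\geq2$,
\[
\|e_j(\tau)\|\le C_m'\,\tau^{2m-2}j^{a+bm}.
\]
Taking $m$ large, depending on the seminorm, we see that the set
\[
\mathcal B:=\{v\}\cup\{\tau^{-1}e_j(\tau):j\ge1,\ 0<\tau\le j^{-b-1}\}
\]
is bounded in $V$. Observe that $\mathcal B$ is defined before the $\tau_j$ are
chosen.

Being a quotient of $\sss$, the space $V$ is nuclear, so $\mathcal B$ is
relatively compact. Under a surjection of Fr\'echet spaces every compact set is
the image of a compact set. Hence there is a positive sequence
$(\lambda_j)\in\sss$ such that
\[
\mathcal B\subset L(Q),\qquad Q:=\{x:|x_j|\le\lambda_j\text{ for all }j\}.
\]
The sets $Q$ and $L(Q)$ are compact, convex and symmetric. Write
$\lambda_j=(j+1)^{-A_j}$, so that $A_j\to\infty$, and put
$\tau_j:=\epsilon\,(j+1)^{-\sqrt{|A_j|}}$. Then $(\tau_j)\in\sss$, and
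$\lambda_j=O(\tau_j^m)$ for every $m$. Take $\epsilon>0$ so small that
$\tau_j\le\frac12j^{-b-1}$ and $\sum\lambda_j\tau_j\le\frac12$.

Define a continuous linear map $L':\sss\to V$ by
\[
L'x:=\sum_jx_j\int k_{\tau_j}(u)\,c_j(\tau_ju)\,du
=Lx-\sum_jx_j\tau_j\cdot\tau_j^{-1}e_j(\tau_j).
\]
For $x\in Q$ the last sum lies in $\frac12L(Q)$. Starting from $v=Lx^0$ with
$x^0\in Q$, we can therefore choose $x^1,x^2,\ldots\in Q$ such that
$Lx^l=L'x^l+\frac12Lx^{l+1}$. Then $v=L'x$ with $x:=\sum_l2^{-l}x^l\in2Q$.
Finally put $w_j:=x_jk_{\tau_j}$, so that
$\|w_j\|_{C^m}=O(\lambda_j\tau_j^{-3-m})=O(\tau_j)$.
\end{proof}

Call a sequence $(h_j)$ of smooth maps between open subsets of euclidean spaces
\textbf{moderate} if there is $b$ such that $\|h_j\|_{C^m}\le C_mj^{b(m+1)}$ for
all $m\geq0$. This property is preserved by sums, products, derivatives and
compositions. It is also preserved by inversion of diffeomorphisms with a fixed
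bounded domain and Jacobians bounded away from zero. Indeed, in each case an
$m$th derivative of the result is a sum of products of $O(m+1)$ derivatives of
the data, of total order $O(m+1)$, divided in the last case by a power of the
Jacobian.

\begin{lemma}\label{lem:span}
Let $Z$ be a compact subset of a euclidean space. There is a moderate sequence
$(h_j)$ of smooth functions supported in $Z$ such that every smooth function
supported in $Z$ equals $\sum x_jh_j$ for some $x\in\sss$.
\end{lemma}

\begin{proof}
Let $\delta$ be the distance to the complement of $Z$. By mollification choose
functions $\zeta_i$, $i\geq1$, equal to $1$ where $\delta\ge1/i$ and to $0$
where $\delta\le1/(i+1)$, with $\|\zeta_i\|_{C^m}\le C_mi^{2m}$. Put
$\zeta_0=0$. A smooth function $h$ supported in $Z$ vanishes to infinite order
on the boundary of $Z$. So $h=\sum_i(\zeta_i-\zeta_{i-1})h$, with terms rapidly
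decreasing in every $C^m$. Expand the $i$th term in a Fourier series on a fixed
large box and multiply by $\zeta_{i+1}$, which does not change that term. This
expresses $h$ in terms of the functions $\zeta_{i+1}\cos(k\cdot z)$ and
$\zeta_{i+1}\sin(k\cdot z)$, with $k$ in a lattice, and the coefficients
decrease rapidly in $i+|k|$. Enumerate these functions by increasing $i+|k|$.
Then $j$ and $i+|k|$ are each bounded by a polynomial in the other.
\end{proof}

\section{The main construction}\label{sec:main}

Fix a complete Riemannian metric on $M$.

\begin{lemma}\label{lem:psi}
There is a smooth family $\{\psi_q\}_{q\in B}$ of orientation-preserving
diffeomorphisms of $M$, over a euclidean unit ball $B$ whose dimension depends
only on $n$, with the following properties: $\psi_0=\id$; no point is moved
farther than $1$; and for each $q$ the $2$-jets of the vector fields
$\partial_{q_l}\psi_q\circ\psi_q^{-1}$ span all $2$-jets of vector fields at
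each point.
\end{lemma}

\begin{proof}
Embed $M$ in $\R^{2n+1}$, and let $v_l$ be the tangential projections of a basis
of the polynomial vector fields of degree at most $2$. Their $2$-jets span at
each point. Put $\psi_q(x):=\exp_x(\epsilon(x)\sum q_lv_l(x))$, where the
positive function $\epsilon$ is small in the strong $C^1$ topology. The
diffeomorphisms form an open set in that topology, so each $\psi_q$ is one.
Moreover $\partial_{q_l}\psi_q(x)=A_q(x)v_l(x)$, where
$A_q(x)=\epsilon(x)\,d(\exp_x)$ is invertible. Multiplication by a bundle
isomorphism preserves the spanning property.
\end{proof}

In particular $\{\psi_q\circ\phi\}$ satisfies (S) for every
orientation-preserving diffeomorphism $\phi$. The rest of this section proves
the following local form of the main theorem.

\begin{proposition}\label{prop:local}
Let $U\subset M$ be a connected open set containing $X$ and a cube $K$. Then each
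$\nu\in\UU(X)[K]$ has the form \eqref{eq:kin} for an admissible family such that
$\dim P=\dim B+1$, $dp$ has compact support, and each $\varphi_p(U)$ lies within
distance $1$ of $U$.
\end{proposition}

\subsection{A reference family}
Let $Y$ be a face of $X$, with jet space $J$, and let $z\in J(K)$. Since $U$ is
connected, there is a diffeomorphism $\phi_z$, isotopic to the identity with
compact support in $U$, such that $z$ is a jet of $\phi_z(Y)$. Indeed, any
orientation-preserving germ between points of $U$ extends to such a
diffeomorphism. The orientation of the germ can be corrected by a reflection,
except in case (c) with $n=1$, where $Y$ has points of both coorientations.

By Lemma \ref{lem:psi}, the jet of $\psi_q\phi_z(Y)$ at the image of a given
point of $Y$ depends submersively on $q$. By compactness we may select finitely
many $\phi_z$, and let $(P,\varphi)$ be the disjoint union of the families
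$\{\psi_q\phi_z\}_{q\in B}$, with a compactly supported $dp\ge0$, so that the
following holds for each face $Y$.
\begin{itemize}
\item[($*$)] Put $I:=\{(p,x)\in P\times\Rn:x\in\varphi_pY\}$ and
$\jmath(p,x):=j_x(\varphi_pY)$. Each point of $J(K)$ has a preimage in $I$ at
which $\jmath$ is a submersion and $dp>0$.
\end{itemize}

Regard $P$ as an open subset of a euclidean space, and let $P_0\subset P$ be a
compact neighborhood of $\supp dp$. Let $\HH$ be the Fr\'echet space of smooth
maps $h:P\times\Rn\to\Rn$ supported in $P_0\times K$. Put $h_p:=h(p,\cdot)$ and
\[
\varphi^h_p:=(\id+h_p)\circ\varphi_p,
\]
where $\id+h_p$ is the identity outside $K$. This alters $\varphi$ only on a
compact subset of $P\times M$. So there is $\delta>0$ such that
$(P,\varphi^h,dp)$ is admissible whenever $\|h\|_{C^2}\le\delta$. Since
$\phi_z(U)=U$ and $K\subset U$, each $\varphi_p^h(U)$ lies within distance $1$ of
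$U$.

Let $\nu^h$ be the resulting valuation \eqref{eq:kin}. The sets $\varphi^h_pX$
and $\varphi_pX$ agree outside $K$, so by Lemma \ref{lem:nec}
\[
\nu^h-\nu^0\in V:=\UU(X)[K].
\]

\subsection{Estimates}

\begin{lemma}\label{lem:est}
If $\delta$ is small enough, then for every moderate sequence $(h_j)$ in $\HH$
with $\|h_j\|_{C^2}\le\delta$ the curves $c_j(t):=\nu^{th_j}-\nu^0$, $|t|\le1$,
are smooth and satisfy hypothesis {\rm(1)} of Proposition \ref{prop:avg}.
\end{lemma}

\begin{proof}
By \cite[Theorem 6.2]{fu}, $\nu^h$ is represented by forms that are fixed
continuous linear functions of the form $\omega\in\Omega^n(S^*M)$ and the
function $f\in C^\infty(M)$ defined by
\[
\int_{S^*M}\omega\wedge\beta=\int_P\int_{N(X)}(\tilde\varphi^h_p)^*\beta\,dp,
\qquad
\int_Mf\gamma=\int_P\int_X(\varphi_p^h)^*\gamma\,dp
\]
for all $\beta\in\Omega^{n-1}(S^*M)$ and $\gamma\in\Omega^n(M)$. It suffices to
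show that, for $h=th_j$, the coefficients of $\omega$ and $f$ are moderate as
functions of $t$ and the point jointly. For then their $m$th $t$-derivatives
have $C^l$ norm $O(j^{b(l+1)+bm})$.

By (S), we may cover $\supp dp\times\pi^{-1}X$ by finitely many relatively
compact coordinate boxes, each with a splitting $p=(p',p'')$ such that
$\partial_{p'}\tilde\varphi_p(\xi)$ is close to a constant invertible matrix
throughout the box. For small $\delta$ the same holds for $\tilde\varphi^h$. On
each box the maps
\[
(t,p',p'',\xi)\mapsto(t,\eta,p'',\xi),\qquad
\eta:=\tilde\varphi^{th_j}_p(\xi),
\]
are then diffeomorphisms onto their images, with Jacobians bounded away from
zero. They are moderate, hence so are their inverses. Insert a partition of
unity subordinate to the boxes into the definition of $\omega$, and change
variables from $p'$ to $\eta$. The coefficients of $\omega$ at $\eta$ become
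integrals, over $p''$ in a fixed bounded set and over the fixed cycle $N(X)$, of
forms with moderate coefficients. Hence they are moderate. The same argument
applies to $f$, with $\varphi$ and $X$ in place of $\tilde\varphi$ and $N(X)$.
\end{proof}

\subsection{The linearization}
In particular $Lh:=\frac d{dt}\big|_{t=0}\nu^{th}\in V$ exists for each
$h\in\HH$. By \eqref{eq:dual},
\begin{equation}\label{eq:L}
\langle Lh,\mu\rangle=\int_P\int_{N(\varphi_pX)}h_p\into\Delta_\mu\,dp .
\end{equation}
So $L$ is linear and has closed graph, and is therefore continuous.

\begin{lemma}\label{lem:onto}
The map $L:\HH\to V$ is onto.
\end{lemma}

\begin{proof}
Let $Y$ be a face of a component $X'$ of dimension $k$. Let $\nu$ belong to
$\UU_k[K]$, $\UU_{k-1}[K]$ or $\V(M)[K]$, according as $Y$ is of type (a), (b)
or (c). These spaces span $V$, because the eigenprojections of $\sigma$ preserve
supports and the vanishing of the integral. Let $g$ be given by Proposition
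\ref{prop:linear}.

By ($*$) there is $a\in C_c^\infty(I)$, supported where $\jmath$ is a submersion
and $dp>0$, such that $\jmath_*(a\,d\mathrm{vol}\,dp)=b\,dz$ with $b$ smooth and
positive on $J(K)$. Extend $\jmath$ smoothly to a neighborhood of $\supp a$ in
$P\times\Rn$, keeping $x$ as the base point of $\jmath(p,x)$. Extend $a$ with
compact support in this neighborhood, and put $h:=a\cdot(g/b)\circ\jmath$. If the
neighborhood is small then $h\in\HH$, and $h_p$ vanishes on
$\varphi_p(X\setminus X')$ and on the strata of $\varphi_pX'$ of dimension less
than $\dim Y$. By construction
\[
\int_P\int_{\varphi_pY}\E_\mu(j_x\varphi_pY)(h_p)\,d\mathrm{vol}\,dp
=\int_J\E_\mu(z)(g(z))\,dz=\langle\nu,\mu\rangle .
\]
In cases (a) and (c), Lemma \ref{lem:face} and \eqref{eq:L} give $\nu=Lh$. In
case (b) only the component $X'$ moves, so Lemmas \ref{lem:face} and
\ref{lem:nec}, applied to $X'$, give
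\[
\nu=\Pi_k^-Lh=2Lh-\Pi_k^+Lh,\qquad\Pi_k^+Lh\in\UU_k[K].
\]
By case (a) the last term also lies in the image of $L$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:local}}
Lemma \ref{lem:span} gives a moderate sequence $(h_j)$ in $\HH$ such that
$x\mapsto\sum x_jh_j$ maps $\sss$ onto $\HH$. Dividing $h_j$ by the polynomially
bounded number $1+\|h_j\|_{C^2}/\delta$, we may assume that
$\|h_j\|_{C^2}\le\delta$. By Lemmas \ref{lem:est} and \ref{lem:onto},
Proposition \ref{prop:avg} applies. Thus any $\nu\in V$ has the form
\begin{equation}\label{eq:series}
\nu=\sum_j\int w_j(u)\,(\nu^{\tau_juh_j}-\nu^0)\,du .
\end{equation}

We pack the terms into a single smooth family, as in the general curve lemma of
\cite[12.2]{km}. Put $u_j(r):=10j^2(r-1/j)$. The intervals $\{|u_j|\le2\}$ are
pairwise disjoint and contained in $(0,2)$. Choose $\zeta\in C^\infty_c(-2,2)$
with $|\zeta|\le2$ and $\zeta(u)=u$ on $[-1,1]$, and put
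\[
H_r:=\sum_j\tau_j\,\zeta(u_j(r))\,h_j,\qquad
w(r):=w_0(r)+\sum_j10j^2\,w_j(u_j(r)).
\]
Here $w_0\in C_c^\infty(-1,0)$ is chosen so that $\int w=0$. By the rapid decay
of $\tau_j$ and $w_j$, both series converge with all derivatives. Each $H_r$
equals $th_j$ for some $j$ and some $|t|\le1$. Hence the family
$\{\varphi_p^{H_r}\}$ over $\R\times P$, with the compactly supported form
$w(r)\,dr\wedge dp$, is admissible. Its principal kinematic valuation is
\[
\int w(r)\,\nu^{H_r}\,dr=\int w(r)\,(\nu^{H_r}-\nu^0)\,dr .
\]
Since $H_r=0$ on the support of $w_0$, this equals \eqref{eq:series}. \qed

\section{Kinematic valuations}\label{sec:kin}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Necessity.} Condition \eqref{c1} is part of Lemma \ref{lem:nec}. Suppose
that $p_j\in\supp dp$ and $x_j\in X$, and that $\varphi_{p_j}(x_j)$ tends to an
end $e$. Then $p_j$ leaves every compact subset of $P$. Let $C\supset X$ be
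compact and connected, let $C'$ be compact, and let $U$ be the component of
$M\setminus C'$ that is a neighborhood of $e$. By (P), for large $j$ the
connected set $\varphi_{p_j}(C)$ misses $C'$. It meets $U$, so it lies in $U$.
Thus $e$ is absorbing, which proves \eqref{c2}.

If $\supp dp$ is not compact, then by (P) and the compactness of the end
compactification such a sequence exists. So if there is no absorbing end then
$dp$ has compact support, and \eqref{c3} follows from \eqref{eq:dual}.

\emph{Sufficiency, with no absorbing end.} By \eqref{c2}, $\nu$ has compact
support. If $\chi(X)\ne0$ we subtract a valuation defined by the family
$\{\psi_q\}$, with one dummy parameter added, so as to make $\int_M\nu=0$. If
$\chi(X)=0$ this holds already. Now apply Lemma \ref{lem:split}, then
Proposition \ref{prop:local} with $U=M$, and take the disjoint union of the
finitely many families obtained.

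\emph{Sufficiency, with an absorbing end.} Let $C_m$ be the closed ball of radius
$m$ about a base point for $m\geq1$, and $C_m=\emptyset$ for $m\le0$. Let $O_m$
be the union of the components of $M\setminus C_m$ that are neighborhoods of
absorbing ends, so that $M=O_0\supset O_1\supset\cdots$. The \emph{depth} of a
cube $K$ is the largest $m$ with $K\subset O_m$. We claim that
\begin{equation}\label{eq:depth}
\nu=\sum_a\nu_a,\qquad\nu_a\in\UU(X)[K_a],
\end{equation}
with only finitely many cubes $K_a$ of each depth.

Start with a locally finite decomposition as in Section \ref{sec:loc},
discarding the cubes that miss $\supp\nu$. By \eqref{c2}, each set
$\supp\nu\setminus O_m$ is compact. All but finitely many of the cubes miss both
this set and $C_m$. Being connected, these cubes lie in $O_m$.

It remains to correct the integrals. If some $\int_M\nu_a\ne0$ then
$\W_n\subset\UU(X)$. Let $m$ be the depth of $K_a$. Following a ray in $O_m$,
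choose cubes $K_a=K_{a,0},K_{a,1},\ldots\subset O_m$ tending to an absorbing
end, with consecutive interiors overlapping. Choose smooth measures $\gamma_l$
supported in $K_{a,l}\cap K_{a,l+1}$ with the same integral as $\nu_a$. Replace
$\nu_a$ by the terms
\[
\nu_a-\gamma_0,\quad\gamma_0-\gamma_1,\quad\gamma_1-\gamma_2,\quad\dots.
\]
The new cubes have depth at least $m$, and their depths tend to infinity. Doing
this for each $a$ gives \eqref{eq:depth}.

If $K_a$ has depth $m$, let $U_a$ be the component of $O_m$ that contains it.
There is an orientation-preserving diffeomorphism $\phi_a$ carrying $X\cup C_m$
into $U_a$. Apply Proposition \ref{prop:local} to $U_a$, $\phi_a(X)$ and
$\nu_a$, and compose the resulting family on the right with $\phi_a$. We obtain
an admissible family, with compactly supported form, that represents $\nu_a$
with model $X$ and satisfies
\[
\varphi_p(C_m)\cap C_{m-1}=\emptyset\qquad\text{for all }p .
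\]
So for each compact $C$ only finitely many of these families contain a
diffeomorphism with $\varphi_p(C)\cap C\neq\emptyset$. Their disjoint union
therefore satisfies (P), and it represents $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
For a ball, $\UU(X)=\V(M)$ and $\chi(X)=1$. Since $\supp\chi=M$, part (1)
follows from Theorem \ref{thm:main}.

Under (P$'$), a partition of unity on $P$ splits \eqref{eq:kin} into a locally
finite sum of valuations to which Theorem \ref{thm:fu} applies. The product is
local, so that theorem persists. To represent a given $\nu$ on a noncompact $M$,
repeat the last case of the preceding proof with all ends in place of the
absorbing ones, requiring of $\phi_a$ only that it carry the ball $X$ into
$U_a$. The family of a cube of depth $m$ then satisfies
$\varphi_p(X)\cap C_{m-1}=\emptyset$, which gives (P$'$).
\end{proof}

\noindent\textbf{Remark.} If $M$ is compact then $P$ may be taken to be a
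euclidean space. Each of the finitely many components constructed above is
$\R\times B$, and for large $|r|$ its diffeomorphisms are $\psi_q\phi$ with
$\phi$ isotopic to the identity. So the components can be joined end to end
along isotopies on which $dp=0$.

\subsection{Universal families}
Now let $M$ be compact, so that (P) says that $dp$ has compact support, and let
$X$ be connected of dimension $k$.

\begin{proof}[Proof of Theorem \ref{thm:univ}]
\emph{Nonexistence.} Suppose $X$ has no corners and is neither a point nor an
arc. Then $X$ or $\partial X$ is a closed submanifold $Y$ of dimension $d$ with
$1\le d\le n-1$. Assume that $(P,\varphi)$ is universal.

By Theorem \ref{thm:main}, $\KK(X)$ is a Fr\'echet space. Exhaust $P$ by a
sequence of compact sets. By the Baire and open mapping theorems, for one of
them, $P_0$, the forms supported in $P_0$ map openly onto $\KK(X)$. So by
\eqref{eq:dual} there is a continuous seminorm such that
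\begin{equation}\label{eq:apriori}
|\langle\nu,\mu\rangle|\le(1+\|\nu\|)\sup_{p\in P_0}|\mu(\varphi_pX)|,
\qquad\nu\in\KK(X),\ \mu\in\V(M).
\end{equation}
We may allow complex coefficients here.

Recall that the Klain function $\Kl_\phi(E)$ of an even
$\phi\in\Val_d^\infty$ is the ratio of $\phi$ to volume on the $d$-plane $E$.
Let $f\ge0$ be a nonzero even smooth function on $S^{n-1}$ supported where
$|u_1|\ge\frac12$. There is an even $\phi\in\Val_d^\infty$ with
$\Kl_\phi(E)=\int_{S^{n-1}\cap E}f$. It is obtained from a multiple of
$\int f\,dS_{n-d}$ by Alesker's duality \cite{ale03}, which replaces $E$ by
$E^\perp$ in the Klain function. By (V3) choose an even
$\phi'\in\Val^\infty_{n-d}$ with $\phi\cdot\phi'\neq0$. Represent $\phi,\phi'$
by forms $\beta,\beta'$ as in (V1), and let $a\ne0$ be a real bump function in a
chart. Put
\[
\mu_\lambda:=\tfrac12\Pi^+_{n-d}\cur{a\,e^{i\lambda x_1}\beta,0},\qquad
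\nu_\lambda:=\tfrac12\Pi^+_d\cur{a\,e^{-i\lambda x_1}\beta',0}.
\]
Their symbols are $ae^{i\lambda x_1}\phi$ and $ae^{-i\lambda x_1}\phi'$, so
$\langle\nu_\lambda,\mu_\lambda\rangle$ is a nonzero constant. The valuation
$\nu_\lambda$ lies in $\UU_d$ and has integral zero, so it lies in $\KK(X)$. Its
seminorms grow at most polynomially in $\lambda$. On the other hand
$\sigma\mu_\lambda=(-1)^d\mu_\lambda$, so by \eqref{eq:bdry} the number
$\mu_\lambda(\varphi_pX)$ is $1$ or $\frac12$ times
\[
\mu_\lambda(\varphi_pY)=\int_{\varphi_pY}a\,e^{i\lambda x_1}
\Kl_\phi(T_x\varphi_pY)\,d\mathrm{vol}.
\]
On the support of the integrand the restriction of $dx_1$ has length at least
$\frac12$. Integration by parts shows that the integral is
$O(\lambda^{-\infty})$, uniformly for $p\in P_0$. This contradicts
\eqref{eq:apriori}.

\emph{Existence.} Suppose $X$ is a point or an arc, or has corners. Let $Y$ be a
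face, $d:=\dim Y$, and let $J$ be its jet space in the chart of a cube $K$. Then
$d=0$ or $X_{d-1}\ne\emptyset$. Given a family and $\mu\in\V(M)$, write
$F_\mu(p):=\mu(\varphi_pX)$ in cases (a) and (c), and
$F_\mu(p):=\mu(\partial\varphi_pX)$ in case (b). We claim that for each
$z_0\in J$ there are a neighborhood $O$ of $z_0$ and a family $(P,\varphi)$
satisfying (S) with the following property: for each $g\in C_c^\infty(O,\Rn)$
there is a compactly supported $dp$ with
\begin{equation}\label{eq:claim}
\int_Pdp=0,\qquad\int_J\E_\mu(z)(g(z))\,dz=\int_PF_\mu\,dp
\quad\text{for all }\mu .
\end{equation}

Suppose first that $d\ge1$. About a point of $X_{d-1}$ choose coordinates
$(y,y')\in\R^d\times\R^{n-d}$ in which $X=\{y_1\ge0\}\times C$. Here $C=\{0\}$
in case (a), and $C$ is a half-line in cases (b) and (c). Cutting off the vector
fields that generate suitable rotations and translations of $\R^d$, we obtain
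diffeomorphisms $\rho_{\theta,t}$ of $M$, smooth in
$\theta\in S^{d-1}\setminus\{-e_1\}$ and $|t|<2$, such that
\[
\rho_{\theta,t}X=\{\theta\cdot y\ge t\}\times C
\quad\text{within the ball of radius }2 .
\]
Let $\phi$ be an orientation-preserving diffeomorphism of $M$ carrying the jet of
$\R^d\times0$ at the origin, cooriented outward in case (c), to $z_0$. Let $b$
be a bump function with small support in the unit ball and $b(0)=1$. For small
affine maps $\ell:\R^d\to\R^{n-d}$ put
$\eta_\ell(y,y'):=(y,y'+b(y,y')\ell(y))$. Our family is
\[
\varphi_p:=\psi_q\circ\phi\circ\eta_\ell\circ\rho_{\theta,t},\qquad
p=(q,\ell,\theta,t),\quad q,\ell\text{ small}.
\]

For $e$ in the standard basis of $\R^{n-d}$, let $D_e$ denote differentiation
with respect to $\ell$ in the direction of the affine map
$y\mapsto(\theta\cdot y-t)e$. The corresponding velocity field vanishes outside
the image of $\supp b$, and also on the image of $\{\theta\cdot y=t\}$. So Lemma
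\ref{lem:face} gives
\begin{equation}\label{eq:ridge}
D_eF_\mu=\int_{\R^d}(\theta\cdot y-t)_+\,
\E_\mu(\jmath(q,\ell,y))\big(v_e(q,\ell,y)\big)\,dy .
\end{equation}
Here $\jmath$ is the jet of the submanifold parametrized by
$y\mapsto\psi_q\phi\eta_\ell(y,0)$, and $v_e$ is the vector
$d(\psi_q\phi)(0,e)$ multiplied by $b(y,0)$ and by the Jacobian of this
parametrization. Neither depends on $(\theta,t)$. Near the origin $\jmath$ is a
submersion onto a neighborhood of $z_0$, and the $v_e$ form a basis modulo the
tangent plane. Hence, if $O$ is small, for each $g$ there are compactly supported
smooth functions $A_e$ with
\begin{equation}\label{eq:Ae}
\int_J\E_\mu(z)(g(z))\,dz
=\sum_e\int A_e(q,\ell,y)\,\E_\mu(\jmath)(v_e)\,dq\,d\ell\,dy .
\end{equation}

Fourier inversion in polar coordinates gives
$A_e(y)=\int_{S^{d-1}}a_e(\theta,\theta\cdot y)\,d\theta$, where $a_e$ is smooth
in all variables, including the suppressed $q$ and $\ell$, and
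$a_e(-\theta,-t)=a_e(\theta,t)$. Choose a smooth function $\kappa$ on $S^{d-1}$
vanishing near $-e_1$, with $\kappa(\theta)+\kappa(-\theta)=2$. Choose
$\zeta\in C^\infty_c(-2,2)$ equal to $1$ on $[-1,1]$. Then
$w_e:=\kappa(\theta)\,\partial_t^2(\zeta(t)a_e)$ has compact support in $P$, and
\[
A_e(y)=\int w_e\,(\theta\cdot y-t)_+\,d\theta\,dt\qquad\text{for }|y|\le1 .
\]
By \eqref{eq:ridge}, the right side of \eqref{eq:Ae} is
$\sum_e\int w_e\,D_eF_\mu$. Integrating by parts in $\ell$ gives
\eqref{eq:claim}, with $dp=-\sum_eD_ew_e\,dq\,d\ell\,d\theta\,dt$.

If $d=0$, use coordinates about a point of $Y$, of the appropriate coorientation
if $n=1$, and omit $y,\theta,t$. Let $D_e$ be differentiation in $\ell\in\Rn$
along $e$, and take $w_e=A_e$. This proves the claim.

Now cover $M$ by the interiors of finitely many cubes $K$, and for each face cover
each $J(K)$ by finitely many neighborhoods $O$. Form the disjoint union of the
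corresponding families, equalizing their dimensions with dummy parameters. Let
$\mathcal R$ be the linear space of valuations obtained from it by varying $dp$.
By the claim, Proposition \ref{prop:linear} and Lemma \ref{lem:split}, the space
$\mathcal R$ contains all elements of integral zero of $\UU_k$ if $k<n$, and of
$\V(M)$ if $k=n$.

If there is a face of type (b), the same argument and \eqref{eq:dualb} show that
each element of $\UU_{k-1}$ of integral zero equals
$\Pi_k^-\nu'=2\nu'-\Pi_k^+\nu'$ for some $\nu'\in\mathcal R$ of integral zero.
Here $\Pi_k^+\nu'$ lies in $\UU_k$ and has integral zero, so it too lies in
$\mathcal R$. Thus $\mathcal R$ contains every element of $\UU(X)$ of integral
zero. If $\chi(X)\neq0$ then by \eqref{eq:dual} it also contains one of nonzero
integral. By Theorem \ref{thm:main}, $\mathcal R=\KK(X)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ale01} S. Alesker, \emph{Description of translation invariant
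valuations on convex sets with solution of P. McMullen's conjecture}, Geom.
Funct. Anal. \textbf{11} (2001), 244--272.

\bibitem{ale03} S. Alesker, \emph{Hard Lefschetz theorem for valuations, complex
integral geometry, and unitarily invariant valuations}, J. Differential Geom.
\textbf{63} (2003), 63--95.

\bibitem{ale04} S. Alesker, \emph{The multiplicative structure on continuous
polynomial valuations}, Geom. Funct. Anal. \textbf{14} (2004), 1--26.

\bibitem{aleI} S. Alesker, \emph{Theory of valuations on manifolds, I. Linear
spaces}, Israel J. Math. \textbf{156} (2006), 311--339.

\bibitem{aleII} S. Alesker, \emph{Theory of valuations on manifolds, II}, Adv.
Math. \textbf{207} (2006), 420--454.

\bibitem{aleIV} S. Alesker, \emph{Theory of valuations on manifolds, IV. New
properties of the multiplicative structure}, Geometric aspects of functional
analysis, Lecture Notes in Math. 1910, Springer, 2007, 1--44.

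\bibitem{ab} S. Alesker and A. Bernig, \emph{The product on smooth and
generalized valuations}, Amer. J. Math. \textbf{134} (2012), 507--560.

\bibitem{alefu} S. Alesker and J. H. G. Fu, \emph{Theory of valuations on
manifolds, III. Multiplicative structure in the general case}, Trans. Amer.
Math. Soc. \textbf{360} (2008), 1951--1981.

\bibitem{bb} A. Bernig and L. Br\"ocker, \emph{Valuations on manifolds and Rumin
cohomology}, J. Differential Geom. \textbf{75} (2007), 433--457.

\bibitem{bfs} A. Bernig, J. H. G. Fu and G. Solanes, \emph{Integral geometry of
complex space forms}, Geom. Funct. Anal. \textbf{24} (2014), 403--492.

\bibitem{cass} W. Casselman, \emph{Canonical extensions of Harish-Chandra
modules to representations of $G$}, Canad. J. Math. \textbf{41} (1989),
385--438.

\bibitem{dm} J. Dixmier and P. Malliavin, \emph{Factorisations de fonctions et
de vecteurs ind\'efiniment diff\'erentiables}, Bull. Sci. Math. \textbf{102}
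(1978), 305--330.

\bibitem{fh} D. Faifman and G. C. Hofst\"atter, \emph{Convex valuations from
Whitney to Nash}, Duke Math. J. \textbf{174} (2025), 3063--3133.

\bibitem{fu} J. H. G. Fu, \emph{Intersection theory and the Alesker product},
Indiana Univ. Math. J. \textbf{65} (2016), 1347--1371; arXiv:1408.4106, whose
numbering we follow.

\bibitem{knoerr} J. Knoerr, \emph{Smooth valuations on convex bodies and finite
linear combinations of mixed volumes}, arXiv:2312.08183.

\bibitem{km} A. Kriegl and P. W. Michor, \emph{The convenient setting of global
analysis}, Amer. Math. Soc., 1997.

\bibitem{nash} J. Nash, \emph{The imbedding problem for Riemannian manifolds},
Ann. of Math. \textbf{63} (1956), 20--63.

\bibitem{schneider} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski
theory}, second edition, Cambridge University Press, 2014.

\bibitem{treves} F. Tr\`eves, \emph{Topological vector spaces, distributions and
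kernels}, Academic Press, 1967.

\end{thebibliography}

\end{document}
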